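\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{The quasineutral limit for multi-stream plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify, at finite regularity, the quasineutral limit of the one-dimensional Vlasov--Poisson system for ions when the plasma is made of several streams. The streams may be cold beams, water-bags or more general humps, and no regularity in velocity is required. The stability assumption is the Penrose condition in the gaps between the streams. The proof rests on an explicit energy, which is a sum of squares precisely under this condition.

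For cold beams, we turn this energy into a modulated energy. The limit then holds for rough perturbations whose Wasserstein size is polynomial in the Debye length. Such a rate cannot be dispensed with, in contrast with the case of a single beam: we exhibit a Penrose stable two-beam equilibrium that is nonlinearly unstable.
\end{abstract}

\section{Introduction}

We describe the problem and the earlier results in Section~\ref{sec:motiv}, define multi-stream solutions in Section~\ref{sec:formulation}, and state our theorems in Section~\ref{sec:results}.

\subsection{Motivations and framework}\label{sec:motiv}

Consider a population of ions in a background of thermalized electrons. For $x\in\T=\R/\Z$ and $v\in\R$, its distribution function, of total mass one, obeys
\begin{equation}\label{eq:VP}
\left\{
\begin{gathered}
\pt f+v\,\px f-\px U\,\partial_v f=0,\\
e^{U}-\eps^2\px^2U=\int f\D v .
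\end{gathered}
\right.
\end{equation}
The parameter $\eps\in(0,1]$ is the scaled Debye length, and the \textbf{quasineutral limit} is the limit $\eps\to0$. Formally, it leads to the Vlasov--Benney equation, which is \eqref{eq:VP} with $U=\log\int f\D v$. There the force is one derivative less regular than $f$. Because of two-stream instabilities \cite{Pen,CGG}, equations of this type are in general ill-posed in Sobolev spaces \cite{HKN,Bar}, and the formal limit may be false \cite{HKH}. Away from homogeneous equilibria, it has been justified in three settings.

\begin{Thm}[Known results, informal statement]\label{thm:known}
The quasineutral limit holds in the following cases.
\begin{itemize}
\item (Analytic data, from \cite{Gr96,HKI,GPI}) The data are analytic in $x$, up to a perturbation that is at least exponentially small in $1/\eps$ in Wasserstein distance.
\item (One cold beam, from \cite{Br} for electrons and \cite{HK} for ions) The data converge, in the sense of a modulated energy and at an arbitrary rate, to a single Dirac mass in velocity.
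\item (Smooth stable data, from \cite{HKR}, with $e^U$ linearized) The data have high Sobolev regularity in $x$ and in $v$, and satisfy a uniform Penrose condition.
\end{itemize}
\end{Thm}

We also refer to \cite{CG,LLS} for one-fluid Euler--Poisson systems. These results leave out a basic situation, that of two or more interpenetrating ion beams. Beams that are far enough apart in velocity are linearly stable, so analyticity should not be needed. But they have no regularity in $v$, and they do not minimize the energy in any frame, so that neither the second nor the third method applies. We answer the two resulting questions.
\begin{itemize}
\item \textbf{Question I.} Does the limit hold for stable multi-stream data of finite regularity?
\item \textbf{Question II.} Does it survive rough perturbations of the data, as it does for one beam?
\end{itemize}

\subsection{The multi-stream formulation}\label{sec:formulation}

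We write $f$ as a superposition of phases, as in \cite{Zak,Gr96,BEH}. Our phases interpolate between cold beams and water-bags. Fix an integer $N\geq1$, a finite measure space $(I,\mu)$ partitioned into sets $I_1,\dots,I_N$ of positive measure, and a bounded measurable family of real numbers $(\theta^\alpha)_{\alpha\in I}$. A \emph{state} consists of velocities $u_1(x),\dots,u_N(x)$ and densities $\rho^\alpha(x)>0$, $\alpha\in I$. We set
\[
v^\alpha:=u_j+\theta^\alpha\rho^\alpha\quad(\alpha\in I_j),\qquad \rho_j:=\int_{I_j}\rho^\alpha\D\mu(\alpha),
\]
and we associate with the state the distribution function
\begin{equation}\label{eq:f}
f=\sum_{j=1}^N\int_{I_j}\rho^\alpha\int_0^1\delta_{v=u_j+\lambda\theta^\alpha\rho^\alpha}\D\lambda\D\mu(\alpha),
\end{equation}
always assumed to be of total mass one. The phase $\alpha$ is thus spread uniformly between $u_j$ and $v^\alpha$. We call the $j$-th term the $j$-th \emph{stream}. If $\theta\equiv0$, then $f=\sum_j\rho_j\delta_{v=u_j}$ and we speak of \emph{cold beams}. In general, by Khinchin's representation of unimodal laws, the profile of a stream at a given point may be any compactly supported unimodal measure. What \eqref{eq:f} imposes is that its level lines be graphs over $\T$.

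The evolution is given by
\begin{equation}\label{eq:MS}
\left\{
\begin{gathered}
\pt u_j+u_j\px u_j=-\px U,\qquad
\pt\rho^\alpha+\px\Big(\rho^\alpha\,\frac{u_j+v^\alpha}{2}\Big)=0\quad(\alpha\in I_j),\\
e^U-\eps^2\px^2U=\rho_1+\dots+\rho_N .
\end{gathered}
\right.
\end{equation}
These equations imply $\pt v^\alpha+v^\alpha\px v^\alpha=-\px U$. The phase $\alpha$ equals $(\mathbf 1_{v<v^\alpha}-\mathbf 1_{v<u_j})/\theta^\alpha$ if $\theta^\alpha\neq0$, and it is monokinetic otherwise. In both cases it solves the Vlasov equation, so \eqref{eq:f} is a weak solution of \eqref{eq:VP}.

\begin{Def}\label{def:stable}
Let $\Sigma_j(x)$ be the smallest closed interval containing $u_j(x)$ and all the $v^\alpha(x)$, $\alpha\in I_j$. A state is \textbf{stable} if $\inf_{\alpha,x}\rho^\alpha>0$ and if, for all $x\in\T$ and $1\le i\le N-1$, there is $m_i\in\R$ such that
\begin{equation}\label{eq:Penrose}
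\max\Sigma_i(x)<m_i<\min\Sigma_{i+1}(x),\qquad \int\frac{f(x,\mathrm dv)}{(v-m_i)^2}<\int f(x,\mathrm dv).
\end{equation}
\end{Def}

\begin{Rem}\label{rem:penrose}
This is the Penrose condition. Indeed, for a homogeneous profile of mass $\rho$, the phase velocities $c$ at frequency $\xi$ solve
\[
\sigma(c):=\int\frac{f(\mathrm dv)}{(v-c)^2}=\rho+\eps^2\xi^2 .
\]
On each gap, $\sigma''>0$. Suppose that $\sigma$ reaches its minimum inside a gap, as it does for beams and water-bags, and that this minimum exceeds $\rho$. Then slightly smaller values are taken at non-real $c$, which produces growth rates of order $1/\eps$.

For cold beams, the same observation shows that the problem is one-dimensional by nature. In higher dimension, two distinct beams have distinct but arbitrarily close projections on suitable directions, and are therefore always unstable.
\end{Rem}

\subsection{Overview of the results}\label{sec:results}

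Fix an integer $s\ge6$. A solution of \eqref{eq:MS} on $[0,T]$ is called \emph{regular} if
\begin{equation}\label{eq:class}
U\in L^\infty_tH^s_x,\qquad u_j,v^\alpha\in L^\infty_{t,\alpha}W^{s-2,\infty}_x,\qquad \rho^\alpha\in L^\infty_{t,\alpha}W^{s-3,\infty}_x .
\end{equation}
We denote by $W_p$ the Wasserstein distances on $\T\times\R$. Our first result answers Question I.

\begin{Thm}[Quasineutral limit for multi-stream data]\label{thm:main}
Let $u_{j,0}\in H^s_x$ and $\rho_0^\alpha\in L^\infty_\alpha H^s_x$ form a stable state.
\begin{enumerate}
\item For some $T>0$, the system \eqref{eq:MS} with $\eps=0$ has a unique regular solution on $[0,T]$ that starts from this state and is stable at all times.
\item Let $T$ be any time for which such a solution $(f^0,U^0)$ exists. Then there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the solution $(f^\eps,U^\eps)$ of \eqref{eq:MS} with the same data exists on $[0,T]$, is bounded in the spaces \eqref{eq:class} uniformly in $\eps$, and satisfies
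\[
\sup_{[0,T]}\Big(W_1(f^\eps,f^0)+\|U^\eps-U^0\|_{L^2}\Big)\le C\eps^2 .
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
For finitely many beams or water-bags, the limit is a strictly hyperbolic system and the first item is classical. For a single hump it is close to results of \cite{BBBB,BB}. The main point is the second item.
\end{Rem}

We turn to Question II. By a \emph{weak solution with bounded density}, we mean a narrowly continuous curve of probability measures, with finite second moment initially, that solves \eqref{eq:VP} and whose spatial density lies in $L^\infty((0,T)\times\T)$. This includes classical solutions. The size of the density will play no role.

\begin{Thm}[Rough perturbations of cold beams]\label{thm:rough}
In the setting of Theorem~\ref{thm:main}, item 2, assume that $\theta\equiv0$. There are $\eps_0,c,C>0$ such that the following holds for $0<\eps\le\eps_0$. If $(\widetilde f,\widetilde U)$ is a weak solution of \eqref{eq:VP} with bounded density, and if
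\[
W_2\big(\widetilde f(0),f^0(0)\big)\le c\,\eps^3,
\]
then
\[
\sup_{[0,T]}\Big(W_1(\widetilde f,f^0)+\|\widetilde U-U^0\|_{L^2}\Big)\le C\eps^2 .
\]
\end{Thm}

\begin{Rem}
Let us point out two features of this statement.
\begin{itemize}
\item Compared with the first item of Theorem~\ref{thm:known}, analyticity is replaced by Sobolev regularity and \eqref{eq:Penrose}, and exponential smallness by polynomial smallness.
\item Nothing is asked of $\widetilde f(0)$ besides closeness. It may be Penrose unstable and it may charge the gaps. By Proposition~\ref{prop:modulated}, one can also spread each beam in velocity in any way, with mean square deviation at most $c\eps^4$.
\end{itemize}
\end{Rem}

For one beam, no rate is needed. Our last result shows that for two beams a polynomial rate is necessary.

\begin{Thm}[Nonlinear instability of a Penrose stable equilibrium]\label{thm:instab}
Let $V=\sqrt{936}/25$ and $\bar f=\frac12(\delta_{v=-V}+\delta_{v=V})$. This equilibrium is stable in the sense of Definition~\ref{def:stable}. However, there is $\eta>0$ such that, for every $T>0$, one can find a sequence $\eps\to0$ and regular two-beam solutions $f^\eps$ of \eqref{eq:MS} on $[0,T]$ with
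\[
W_2\big(f^\eps(0),\bar f\big)=O(\eps),\qquad W_1\big(f^\eps(T),\bar f\big)\ge\eta .
\]
\end{Thm}

We do not determine the optimal rate between $\eps^3$ and $\eps$.

\paragraph{Strategy of proof and structure of the paper.}
In Section~\ref{sec:energy}, we build the energy on which the three proofs rely. Each gap carries an auxiliary charge, namely the variation of $\int f(\mathrm dv)/(m_i-v)$, and this charge has its own screened Poisson equation. Condition \eqref{eq:Penrose} says that the screening coefficient is positive. The corresponding field energies are added with weights given by the partial fraction expansion of $\prod_j(c-u_j)/\prod_i(c-m_i)$. The Cauchy transform of $f$ is a classical object in the theory of the Benney equations \cite{Zak,Tes}, and the use of interlacing roots to build multipliers goes back to Leray \cite{Ler}.

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:sobolev}. Theorem~\ref{thm:rough} is proved in Section~\ref{sec:rough}. There the interaction between different beams loses a derivative, which we recover through a div--curl identity in the spirit of \cite{Tar}. Theorem~\ref{thm:instab} is proved in Section~\ref{sec:instab}. Its mechanism, the explosive three-wave resonance, is known in physics \cite{CRS} and was studied for counter-streaming ions by Kueny and Morrison \cite{KM}. We make it rigorous with high-order approximate solutions, as in Grenier's method \cite{Gr00}.

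\paragraph{Notation and functional spaces.}
We write $\la\cdot,\cdot\ra$ for the pairing on $\T$. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ never depend on $\eps$. For $\eps\in[0,1]$, we set
\[
\|\varphi\|_+^2:=\|\varphi\|_{L^2}^2+\eps^2\|\px\varphi\|_{L^2}^2,\qquad \|h\|_-^2:=\la h,(1-\eps^2\px^2)^{-1}h\ra .
\]
These norms are dual to each other, and multiplication by a Lipschitz function is bounded for both. Let $n$ be Lipschitz and bounded below by a positive constant, and let $K=(n-\eps^2\px^2)^{-1}$. Then $K$ preserves positivity, it is uniformly bounded on $L^2$ and on $L^\infty$, and
\begin{equation}\label{eq:K}
\la h,Kh\ra\simeq\|Kh\|_+^2\simeq\|h\|_-^2,\qquad K\px h=\px Kh+K(\px n\,Kh).
\end{equation}
In particular, $K$ is also uniformly bounded on $H^1$ and on $W^{1,\infty}$.

\section{An abstract energy estimate}\label{sec:energy}

In this section, we study a linear system whose coefficients are not required to solve any equation. The length of the torus plays no role.

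\subsection{Setting and assumptions}

A \emph{background} is a collection of functions $n$, $u_j$, $v^\alpha$, $\rho^\alpha$ and $m_1,\dots,m_{N-1}$ of $(t,x)$. We set $m_0=-\infty$, $m_N=+\infty$, and
\[
d_{ij}:=\frac1{m_i-u_j},\qquad \sigma_i:=\sum_j\int_{I_j}\frac{d_{ij}\,\rho^\alpha}{m_i-v^\alpha}\D\mu .
\]
For $f$ as in \eqref{eq:f}, one has $\sigma_i=\int(v-m_i)^{-2}f(\mathrm dv)$. We make the following assumptions, for some $M\ge1$.
\begin{itemize}
\item[\textbf{(H1)}] \emph{Stability.} All the functions of the background are bounded by $M$. Moreover $n$, $\rho^\alpha$ and $n-\sigma_i$ are at least $1/M$, and $u_j,v^\alpha\in[m_{j-1}+1/M,\,m_j-1/M]$ for $\alpha\in I_j$.
\item[\textbf{(H2)}] \emph{Regularity.} There is a function $\gamma(t)\le M$ such that every function $h$ of the background satisfies $\|\pt h\|_{W^{1,\infty}_x}+\|\px h\|_{W^{1,\infty}_x}\le\gamma(t)$.
\end{itemize}
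Constants may depend on $M$, $N$ and $\mu(I)$. By (H1), the operators
\[
L:=n-\eps^2\px^2,\qquad L_i:=n-\sigma_i-\eps^2\px^2
\]
have inverses $K$ and $K_i$, to which \eqref{eq:K} applies.

Define $a(t,x)$ and $b_i(t,x)$ through the expansion
\[
\frac{\prod_{j=1}^N(c-u_j)}{\prod_{i=1}^{N-1}(c-m_i)}=c-a+\sum_{i=1}^{N-1}\frac{b_i}{m_i-c},
\qquad b_i=-\frac{\prod_j(m_i-u_j)}{\prod_{l\ne i}(m_i-m_l)} .
\]
In the formula for $b_i$, the numerator has $N-i$ negative factors and the denominator has $N-1-i$. Hence $b_i\simeq1$, and we set $\beta_i:=\sqrt{b_i}$. Evaluating the expansion at $c=u_j$, and then subtracting the identities for two different indices, we get
\begin{equation}\label{eq:algebra}
u_j-a+\sum_ib_id_{ij}=0,\qquad 1+\sum_ib_id_{ij}d_{il}=\omega_j\,\delta_{jl},\qquad\text{where }\ \omega_j:=1+\sum_ib_id_{ij}^2\ge1 .
\end{equation}
Given $r_1,\dots,r_N$ with sum $r$, the second identity gives $\omega_jr_j=r+\sum_ib_id_{ij}\sum_ld_{il}r_l$. Therefore
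\begin{equation}\label{eq:coercive}
\sum_j\|r_j\|_-\simeq\|r\|_-+\sum_i\Big\|\sum_jd_{ij}r_j\Big\|_- .
\end{equation}

\subsection{The field energy}

Given functions $r$ and $q_1,\dots,q_{N-1}$, we define
\begin{equation}\label{eq:F}
\psi:=Kr,\qquad \chi_i:=K_i(\beta_iq_i),\qquad \mathcal F:=\frac12\la r,\psi\ra+\frac12\sum_i\la\beta_iq_i,\chi_i\ra .
\end{equation}
By \eqref{eq:K}, $\mathcal F\simeq\|r\|_-^2+\sum_i\|q_i\|_-^2$.

\begin{Lem}\label{lem:field}
Assume \textup{(H1)--(H2)}, and suppose that
\begin{equation}\label{eq:rq}
\pt r+\px J=S_0,\qquad \pt q_i+\px(m_iq_i)=\px r-\sigma_i\px\psi+S_i .
\end{equation}
Then
\[
\ddt\mathcal F=\Big\la\px\psi,\;J-ar+\sum_ib_iq_i\Big\ra+\la S_0,\psi\ra+\sum_i\la S_i,\beta_i\chi_i\ra+O(\gamma\mathcal F).
\]
\end{Lem}

For $\eps>0$, the computation only requires $r,q_i,J\in L^\infty_tL^2_x$ and $S_0,S_i\in L^\infty_tH^{-2}_x$, since $\psi$ and $\chi_i$ then belong to $H^2$. For $\eps=0$, it will be used for Lipschitz functions only.

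\begin{proof}
We have
\[
\ddt\,\frac12\la r,\psi\ra=\la\pt r,\psi\ra-\frac12\int\pt n\,\psi^2=\la J,\px\psi\ra+\la S_0,\psi\ra+O(\gamma\mathcal F).
\]
We may subtract $\la ar,\px\psi\ra$ from the right-hand side, because
\begin{equation}\label{eq:stress}
\la aL\psi,\px\psi\ra=-\frac12\int\px(an)\,\psi^2+\frac{\eps^2}2\int\px a\,(\px\psi)^2=O(\gamma\mathcal F).
\end{equation}
Next, $r=L\psi$ gives $\px r-\sigma_i\px\psi=L_i\px\psi+\px n\,\psi$, so that
\[
\pt(\beta_iq_i)=-\px(m_iL_i\chi_i)+\beta_iL_i\px\psi+\beta_i\px n\,\psi+(\pt\beta_i+m_i\px\beta_i)q_i+\beta_iS_i .
\]
We pair this equation with $\chi_i$. The first term contributes $O(\gamma\mathcal F)$ by the computation \eqref{eq:stress}. The third and fourth terms are directly $O(\gamma\mathcal F)$, and so is the term coming from $\pt L_i$. The second one gives
\[
\la\px\psi,L_i(\beta_i\chi_i)\ra=\la\px\psi,b_iq_i\ra-\eps^2\la\px\psi,\,2\px\beta_i\,\px\chi_i+\px^2\beta_i\,\chi_i\ra=\la\px\psi,b_iq_i\ra+O(\gamma\mathcal F).
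\]
Summing over $i$ yields the result.
\end{proof}

\subsection{The linear system}

We now consider the following system for $X=(r_j,w^\alpha)$, where $r=\sum_jr_j$:
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
\pt r_j+\px\Big(u_jr_j+\int_{I_j}\rho^\alpha w^\alpha\D\mu\Big)&=F_j,\\
\pt w^\alpha+v^\alpha\px w^\alpha+\px Kr&=G^\alpha .
\end{aligned}
\right.
\end{equation}
We use the norm $\|X\|^2:=\sum_j\|r_j\|_-^2+\int_I\|w^\alpha\|_{L^2}^2\D\mu$.

\begin{Prop}\label{prop:linear}
Under \textup{(H1)--(H2)}, there is a time-dependent quadratic form $\mathcal E\simeq\|X\|^2$ such that the solutions of \eqref{eq:lin} satisfy
\[
\ddt\mathcal E\lesssim\gamma\,\mathcal E+\mathcal E^{1/2}\,\|(F,G)\| .
\]
\end{Prop}

\begin{proof}
For $\alpha\in I_j$, set
\[
k_i^\alpha:=\frac{d_{ij}\,\rho^\alpha}{m_i-v^\alpha}>0,\qquad \Omega^\alpha:=\rho^\alpha+\sum_ib_ik_i^\alpha\simeq1 .
\]
We define $\mathcal F$ by \eqref{eq:F} and take
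\[
q_i:=\sum_jd_{ij}r_j+\int_Ik_i^\alpha w^\alpha\D\mu,\qquad \mathcal E:=\mathcal F+\frac12\int_I\int_\T\Omega^\alpha(w^\alpha)^2\D x\D\mu .
\]
The equivalence $\mathcal E\simeq\|X\|^2$ follows from \eqref{eq:coercive}.

Let $p_j:=\int_{I_j}\rho^\alpha w^\alpha\D\mu$. Since $m_id_{ij}=1+u_jd_{ij}$, we have
\begin{equation}\label{eq:dr}
\pt(d_{ij}r_j)+\px(m_id_{ij}r_j)=\px r_j-d_{ij}\px p_j+(\pt d_{ij}+u_j\px d_{ij})r_j+d_{ij}F_j .
\end{equation}
Since $k_i^\alpha(m_i-v^\alpha)=d_{ij}\rho^\alpha$, we also have
\[
\pt(k_i^\alpha w^\alpha)+\px(m_ik_i^\alpha w^\alpha)=d_{ij}\rho^\alpha\px w^\alpha-k_i^\alpha\px\psi+\big(\pt k_i^\alpha+\px(m_ik_i^\alpha)\big)w^\alpha+k_i^\alpha G^\alpha .
\]
When these identities are summed, the derivatives of $w^\alpha$ cancel, and $\int_Ik_i^\alpha\D\mu=\sigma_i$. Hence \eqref{eq:rq} holds with $J=\sum_j(u_jr_j+p_j)$ and
\[
\|S_0\|_-+\|S_i\|_-\lesssim\gamma\|X\|+\|(F,G)\| .
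\]
By the first identity in \eqref{eq:algebra}, the $r_j$ drop out of the main term of Lemma~\ref{lem:field}:
\[
J-ar+\sum_ib_iq_i=\int_I\Omega^\alpha w^\alpha\D\mu .
\]
On the other hand, the second equation of \eqref{eq:lin} gives
\[
\ddt\,\frac12\int_I\int_\T\Omega^\alpha(w^\alpha)^2=-\Big\la\px\psi,\int_I\Omega^\alpha w^\alpha\D\mu\Big\ra+O\big(\gamma\,\mathcal E+\mathcal E^{1/2}\|(F,G)\|\big).
\]
The two main terms cancel each other, which concludes the proof.
\end{proof}

\begin{Rem}\label{rem:friedrichs}
For $\eps>0$, the estimate extends to solutions with only $r_j\in L^\infty_tH^{-1}_x$ and $w^\alpha\in L^\infty_tL^2_{\alpha,x}$. It suffices to mollify in $x$: by Friedrichs' lemma, the commutators tend to zero in the norm $\|\cdot\|$.
\end{Rem}

\section{Application to multi-stream data: proof of Theorem~\ref{thm:main}}\label{sec:sobolev}

\paragraph{The Cauchy problem at fixed $\eps>0$.}
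We use \cite[Theorem 3.3.1]{BEH}, in which the value of $\eps$ is immaterial by scaling. It states that a family of pressureless phases, with densities bounded in $H^{s-1}$ and velocities bounded in $H^s$, generates a unique local solution of \eqref{eq:VP} with the same regularity. The existence time provided by its proof only depends on these bounds and on $\eps$.

We apply it to the phases labelled by $(\alpha,\lambda)$ in \eqref{eq:f}, and obtain a solution with $U\in L^\infty_tH^{s+1}_x$. We then solve the first two equations of \eqref{eq:MS} with this potential. The resulting distribution \eqref{eq:f} solves the same linear Vlasov equation, with a Lipschitz force, so the two coincide. Thus \eqref{eq:MS} has a local solution with $u_j,v^\alpha\in H^s$ and $\rho^\alpha\in H^{s-1}$, uniformly in $\alpha$. By transport estimates, it can be continued as long as $\|U\|_{H^{s+1}}$ and the Lipschitz norms of $u_j,v^\alpha$ remain bounded.

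We say that a solution is \emph{$M$-controlled} if
\begin{equation}\label{eq:low}
\|U\|_{W^{s-1,\infty}}+\|(u_j,v^\alpha)\|_{W^{s-2,\infty}}+\|\rho^\alpha\|_{W^{s-3,\infty}}\le M
\end{equation}
and if (H1)--(H2) hold with $n=e^U$ and some functions $m_i$. Note that \eqref{eq:low} controls the time derivatives in (H2), through \eqref{eq:MS} and the formula $\pt U=K\sum_j\pt\rho_j$.

By convexity, the values of $m_i$ allowed by \eqref{eq:Penrose} form an interval, and the condition is open in $(t,x)$. A partition of unity therefore provides smooth functions $m_i$. In particular, a regular stable solution with $\eps=0$ is $M$-controlled for some $M$.

\paragraph{Bound in high regularity.}

\begin{Lem}\label{lem:high}
Let $\eps>0$. On any subinterval $[0,T']$ of $[0,T]$ on which the solution is $M$-controlled, the quantity $\|U\|_{H^s}+\eps\|U\|_{H^{s+1}}$ is bounded in terms of $M$, $T$ and the initial data.
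\end{Lem}

\begin{proof}
Let $X=(r_j,w^\alpha):=(\px^s\rho_j,\px^sv^\alpha)$. We claim that $X$ solves \eqref{eq:lin} with $\|(F,G)\|\lesssim1+\|X\|$.

We apply $\px^{s+1}$ to the flux $\rho^\alpha u_j+\frac12\theta^\alpha(\rho^\alpha)^2$, and we group the terms of Leibniz' formula by means of
\[
\px^k\rho^\alpha\,\px^lu_j+\px^l\rho^\alpha\,\px^ku_j+\theta^\alpha\px^k\rho^\alpha\,\px^l\rho^\alpha=\px^ku_j\,\px^l\rho^\alpha+\px^k\rho^\alpha\,\px^lv^\alpha,
\]
where $k+l=s+1$ and $k\le l$. After integration over $I_j$, the high derivatives only fall on $\rho_j$ and $v^\alpha$. More precisely, $F_j$ is a linear combination of the terms
\[
\px^ku_j\,\px^l\rho_j,\qquad\int_{I_j}\px^k\rho^\alpha\,\px^lv^\alpha\D\mu,\qquad 1\le k\le l\le s,\quad k+l=s+1 .
\]
Since $s\ge6$, we have $k\le s-3$. By \eqref{eq:low} and Poincar\'e's inequality, $\|F_j\|_-\lesssim\|X\|$.

Next, the Poisson equation gives $\px^sU=K(r-R)$, with $R:=\px^se^U-e^U\px^sU$. By \eqref{eq:low}, $R$ is bounded, so that
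\begin{equation}\label{eq:Us}
\|\px^sU\|_+\lesssim1+\|X\| .
\end{equation}
It follows that $\|R\|_{H^1}\lesssim1+\|X\|$. Therefore $G^\alpha=-[\px^s,v^\alpha]\px v^\alpha+\px KR$ satisfies the claimed bound. We conclude with Proposition~\ref{prop:linear}, Remark~\ref{rem:friedrichs}, Gronwall's lemma and \eqref{eq:Us}.
\end{proof}

\paragraph{Stability at low regularity.}

\begin{Lem}\label{lem:low}
Consider two $M$-controlled solutions with the same data, for the parameters $\eps\ge0$ and $0$. If their components $(U,u_j,\rho^\alpha)$ are close enough in $L^\infty$, depending on $M$, then
\[
W_1(f^\eps,f^0)+\|U^\eps-U^0\|_{L^2}\lesssim\eps^2 .
\]
\end{Lem}

\begin{proof}
Denote differences by $\delta$ and arithmetic means by a bar. Let $n:=\int_0^1e^{U^0+\lambda\delta U}\D\lambda$. By closeness, the background $(n,\bar u_j,\bar v^\alpha,\bar\rho^\alpha)$ satisfies (H1)--(H2), with the functions $m_i$ of the limit solution and a larger constant. The difference of the fluxes is $\bar u_j\,\delta\rho^\alpha+\bar\rho^\alpha\,\delta v^\alpha$, and
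\[
\delta U=K\Big(\sum_j\delta\rho_j+\eps^2\px^2U^0\Big).
\]
Hence $X=(\delta\rho_j,\delta v^\alpha)$ solves \eqref{eq:lin} with $F_j=0$ and $G^\alpha=-\px\bar v^\alpha\,\delta v^\alpha-\eps^2\px K\px^2U^0$. Since $X(0)=0$, Proposition~\ref{prop:linear} yields $\|X\|\lesssim\eps^2$, and then $\|\delta U\|_{L^2}\lesssim\eps^2$.

Finally, let $\varphi(x,v)$ be smooth and $1$-Lipschitz, with $\varphi(0,0)=0$. Along the segment joining the two states, the derivative of $\iint\varphi f$ equals
\[
\sum_j\la\delta\rho_j,\varphi(\cdot,u_j)\ra+\sum_j\int_{I_j}\int_\T\rho^\alpha\,\delta v^\alpha\int_0^1\partial_v\varphi(x,u_j+\lambda\theta^\alpha\rho^\alpha)\D\lambda\D x\D\mu .
\]
This is $O(\|X\|)$, whence the bound on $W_1$.
\end{proof}

\paragraph{Conclusion.}
We shall use the interpolation inequality
\begin{equation}\label{eq:interp}
\|h\|_{W^{s-1,\infty}}\lesssim\|h\|_{L^2}^{1/(2s)}\,\|h\|_{H^s}^{1-1/(2s)} .
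\end{equation}
By the maximum principle, $e^{U^\eps(0)}$ lies between the extreme values of the initial density. Differentiating the Poisson equation repeatedly, we see that $U^\eps(0)$ is bounded in $W^{s-1,\infty}$, say by $M_0$, and in $H^s$. It converges to $U^0(0)$ in $L^2$, hence in $W^{s-1,\infty}$.

\medskip
\noindent\underline{First item.} Suppose that $\|U^\eps\|_{W^{s-1,\infty}}\le M_0+1$ on $[0,t]$. If $t$ and $\eps$ are small enough, depending on the data only, the method of characteristics shows that the solution is $M$-controlled on $[0,t]$, with the functions $m_i$ of the initial state and $M$ independent of $\eps$. By Lemma~\ref{lem:high}, the bound on $\pt U^\eps$ and \eqref{eq:interp},
\[
\|U^\eps(t)-U^\eps(0)\|_{W^{s-1,\infty}}\lesssim t^{1/(2s)} .
\]
By continuity, the solutions exist and are $M$-controlled on an interval $[0,T]$ independent of $\eps$. By Ascoli's theorem, a subsequence of $U^\eps$ converges in $C([0,T];W^{s-1,\infty})$. The phases then converge as well, and the limit is a regular stable solution for $\eps=0$. Uniqueness follows from Lemma~\ref{lem:low} with $\eps=0$, applied on successive short intervals.

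\medskip
\noindent\underline{Second item.} Let $\delta_0>0$ be small, and suppose that $\|U^\eps-U^0\|_{W^{s-1,\infty}}\le\delta_0$ on $[0,t]\subset[0,T]$. The characteristics issued from the graphs of $u_{j,0}$ and $v_0^\alpha$ are then $O(\delta_0)$-close in $C^1$ to those of the limit. The spatial projections of the latter have a derivative bounded from below. Hence the phases satisfy \eqref{eq:low} and are $O(\delta_0)$-close to the limit phases in $L^\infty$. For $\delta_0$ small enough, the solution is thus $M$-controlled, and both lemmas apply. By \eqref{eq:interp},
\[
\|U^\eps-U^0\|_{W^{s-1,\infty}}\lesssim\eps^{1/s}\quad\text{on }[0,t].
\]
For small $\eps$, this improves the assumption. The solution therefore exists and is $M$-controlled on $[0,T]$, and the theorem follows from the two lemmas. \qed

\section{Application to rough data: proof of Theorem~\ref{thm:rough}}\label{sec:rough}

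In this section $\theta\equiv0$, and $(\rho_j,u_j,U)$ denotes the solution of \eqref{eq:MS} given by Theorem~\ref{thm:main} for the current value of $\eps$. It is our background, with $n=e^U$ and $\sigma_i=\sum_jd_{ij}^2\rho_j$.

Let $(\widetilde f,\widetilde U)$ be a weak solution with bounded density. Its force is Lipschitz in $x$, so any decomposition of $\widetilde f(0)$ into $N$ nonnegative measures is transported into a decomposition $\widetilde f=\sum_j\widetilde f_j$. We set
\[
\widetilde\rho_j:=\int\widetilde f_j\D v,\qquad r_j:=\widetilde\rho_j-\rho_j,\qquad p_j:=\int(v-u_j)\widetilde f_j\D v,\qquad \Pi_j:=\int(v-u_j)^2\widetilde f_j\D v,
\]
and
\[
D(t):=\sum_j\Big(\|r_j\|_-^2+\int_\T\Pi_j\D x\Big).
\]
The function $D$ is continuous. Moreover $r_j\in L^\infty$, $\Pi_j\in L^1$ and $p_j\in L^2$, since $p_j^2\le\widetilde\rho_j\Pi_j$. This is enough to justify the computations below.

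\begin{Prop}\label{prop:modulated}
There are $\eps_0,c,C>0$ such that, if $0<\eps\le\eps_0$ and $D(0)\le c\,\eps^4$, then $D(t)\le CD(0)$ on $[0,T]$.
\end{Prop}

\begin{proof}
By continuity, it suffices to prove $D(t)\lesssim D(0)$ under the bootstrap assumption
\begin{equation}\label{eq:boot}
D\le\eps^4 .
\end{equation}
Let $r=\sum_jr_j$ and $\psi=Kr$, and write $\widetilde U-U=\psi+\widetilde\psi$. Along the characteristics of $\widetilde f$, the quantity $y=v-u_j(t,x)$ satisfies $\dot y=-y\,\px u_j-\px(\psi+\widetilde\psi)$. Therefore
\begin{equation}\label{eq:moments}
\left\{
\begin{aligned}
\pt r_j+\px(u_jr_j+p_j)&=0,\\
\pt p_j+\px(u_jp_j+\Pi_j)+\px u_j\,p_j&=-\widetilde\rho_j\,\px(\psi+\widetilde\psi).
\end{aligned}
\right.
\end{equation}
We define $\chi_i$ and $\mathcal F$ by \eqref{eq:F}, with $q_i:=\sum_j(d_{ij}r_j+d_{ij}^2p_j)$.

\medskip
\noindent\underline{Step 1: consequences of positivity.}
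For $\varphi\in H^1$, we have $\|\varphi\|_{L^\infty}\lesssim\eps^{-1/2}\|\varphi\|_+$, and thus $|\la r_j,\varphi^2\ra|\lesssim\eps^{3/2}\|\varphi\|_+^2$. With the Cauchy--Schwarz inequality, we deduce
\begin{equation}\label{eq:trace}
\int\varphi^2\,\widetilde\rho_j\lesssim\|\varphi\|_+^2,\qquad \int|\varphi|\,|p_j|\lesssim D^{1/2}\|\varphi\|_+ .
\end{equation}
In fact, this gives $\|p_j\|_-^2\lesssim\int\Pi_j$.

Let $\Lambda:=(1-\eps^2\px^2)^{-1}$, $h_j:=\Lambda r_j$ and $e_j:=\eps\px h_j$. Then
\[
r_j=h_j-\eps\px e_j,\qquad \|h_j\|_{L^2}^2+\|e_j\|_{L^2}^2=\|r_j\|_-^2\le D .
\]
Since $\widetilde\rho_j\ge0$, we have the one-sided bound $\eps\px e_j\le h_j+\rho_j\le C$. Hence, on one side of a point where $|e_j|$ is maximal, $|e_j|\ge\frac12\|e_j\|_{L^\infty}$ on an interval of length $\eps\|e_j\|_{L^\infty}/(2C)$. This length is less than one, because $e_j$ vanishes somewhere. Thus $\eps\|e_j\|_{L^\infty}^3\lesssim D$, and by \eqref{eq:boot},
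\begin{equation}\label{eq:ej}
\|e_j\|_{L^\infty}\lesssim\eps .
\end{equation}

\medskip
\noindent\underline{Step 2: pointwise bounds on the potentials.}
We start with $\widetilde\psi$, which solves
\[
\eps^2\px^2\widetilde\psi=n\big(e^{\psi+\widetilde\psi}-1-\psi\big).
\]
As $\|\psi\|_{L^\infty}\lesssim\eps^{-1/2}D^{1/2}$ is small, the maximum principle gives $-\|\psi\|_{L^\infty}^2\le\widetilde\psi\le0$. In particular, $z:=\psi+\widetilde\psi$ is bounded and $\|z\|_{L^2}\lesssim D^{1/2}$. Hence $L\widetilde\psi=-n(e^z-1-z)$ is $O(D)$ in $L^1$. Integrating this equation and using the sign of $\widetilde\psi$, we get $\|\widetilde\psi\|_{L^1}\lesssim D$, and then
\begin{equation}\label{eq:psitilde}
\|\px\widetilde\psi\|_{L^\infty}\le\|\px^2\widetilde\psi\|_{L^1}\lesssim\eps^{-2}D\le D^{1/2} .
\end{equation}

For $h\in L^1$, let us now set
\[
[h]:=\|h\|_-+\sup_{0\le x\le y\le1}\Big|\int_x^yh\Big| .
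\]
Multiplication by a Lipschitz function is bounded for this norm. By Step 1, and since $\|p_j\|_{L^1}\le D^{1/2}$ and $\|\Pi_j\|_-\lesssim\eps^{-1/2}D$, we have
\begin{equation}\label{eq:bracket}
[r_j]+[p_j]+[\Pi_j]\lesssim\eps^2 .
\end{equation}
We integrate the equation for $Kh$ from a critical point of $Kh$, and we use \eqref{eq:K}. This gives
\begin{equation}\label{eq:Kinfty}
\|Kh\|_{W^{1,\infty}}+\|K\px h\|_{L^\infty}\lesssim\eps^{-2}[h],
\end{equation}
and the same holds for $K_i$. We claim that
\begin{equation}\label{eq:Lip}
\|\px\psi\|_{L^\infty}+\|\px\chi_i\|_{L^\infty}+\|\pt\chi_i\|_{L^\infty}\lesssim1 .
\end{equation}
The first two bounds follow from \eqref{eq:bracket} and \eqref{eq:Kinfty}. For the third one, we write
\[
\pt\chi_i=K_i\big(\pt(\beta_iq_i)-\pt(n-\sigma_i)\,\chi_i\big).
\]
By \eqref{eq:moments}, $\pt(\beta_iq_i)$ is a sum of terms of two kinds. Those of the first kind read $\varphi h$ or $\px(\varphi h)$, with $\|\varphi\|_{W^{1,\infty}}\lesssim1$ and $h\in\{r_j,p_j,\Pi_j\}$, and are covered by \eqref{eq:bracket} and \eqref{eq:Kinfty}. Those of the second kind are bounded pointwise by $C\widetilde\rho_j$. For these, we use that $K_i$ preserves positivity and that $K_i\widetilde\rho_j=K_i\rho_j+K_ir_j\lesssim1$. This proves \eqref{eq:Lip}.

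\medskip
\noindent\underline{Step 3: the modulated energy.}
With $\omega_j\ge1$ as in \eqref{eq:algebra} and $y=v-u_j$, define
\[
\mathcal H:=\mathcal F+\sum_j\iint\Psi_j\,\widetilde f_j\D x\D v,\qquad \Psi_j:=\frac{y^2}2+\frac{\omega_j-1}2\,\frac{y^2}{1+y^2} .
\]
By \eqref{eq:coercive} and Step 1, $\mathcal H\simeq D$. The truncation in $\Psi_j$ avoids third moments: we have
\[
|\partial_y\Psi_j|\lesssim|y|,\qquad\partial_y\Psi_j=\omega_jy+O(y^2),\qquad(\pt\omega_j+v\,\px\omega_j)\frac{y^2}{1+y^2}=O(y^2).
\]
Together with \eqref{eq:psitilde} and \eqref{eq:Lip}, this yields
\begin{equation}\label{eq:kin}
\ddt\iint\Psi_j\,\widetilde f_j=-\la\px\psi,\omega_jp_j\ra+O(D).
\end{equation}
Next, we combine \eqref{eq:dr}, the second equation of \eqref{eq:moments}, and $m_id_{ij}^2=d_{ij}+u_jd_{ij}^2$. We find that \eqref{eq:rq} holds with $J=\sum_j(u_jr_j+p_j)$, $S_0=0$ and
\[
S_i=\sum_j\Big(A_{ij}r_j+B_{ij}p_j-d_{ij}^2\big(\px\Pi_j+\widetilde\rho_j\,\px\widetilde\psi+r_j\,\px\psi\big)\Big),
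\]
where $A_{ij}$ and $B_{ij}$ are bounded in $W^{1,\infty}$. By \eqref{eq:algebra}, $J-ar+\sum_ib_iq_i=\sum_j\omega_jp_j$. The main term of Lemma~\ref{lem:field} thus cancels those of \eqref{eq:kin}.

To treat the sources, we set $\zeta_j:=\sum_id_{ij}^2\beta_i\chi_i$. By \eqref{eq:boot} and \eqref{eq:Lip},
\begin{equation}\label{eq:zeta}
\|\zeta_j\|_+\lesssim D^{1/2},\qquad\|\zeta_j\|_{L^\infty}\lesssim\eps^{3/2},\qquad\|\px\zeta_j\|_{L^\infty}+\|\pt\zeta_j\|_{L^\infty}\lesssim1 .
\end{equation}
The terms involving $A_{ij}$ and $B_{ij}$ contribute $O(D)$. So does $\int\px\zeta_j\,\Pi_j$, and so does $\int\zeta_j\widetilde\rho_j\px\widetilde\psi$ by \eqref{eq:trace} and \eqref{eq:psitilde}. We are left with
\begin{equation}\label{eq:cubic}
\ddt\mathcal H=-\sum_j\int\zeta_j\,r_j\,\px\psi+O(D).
\end{equation}

\medskip
\noindent\underline{Step 4: the cubic term.}
We have $\psi=\sum_lh_l+\psi_1$, with $\psi_1:=\Lambda((1-n)\psi)$ and $\|\px\psi_1\|_+\lesssim\eps^{-1}D^{1/2}$. By \eqref{eq:zeta},
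\[
|\la r_j,\zeta_j\px\psi_1\ra|\lesssim D^{1/2}\big(\|\zeta_j\|_{L^\infty}+\eps\|\px\zeta_j\|_{L^\infty}\big)\|\px\psi_1\|_+\lesssim D .
\]
Furthermore, $r_j\px h_l=\eps^{-1}h_je_l-e_l\px e_j$, and $\eps^{-1}\int\zeta_jh_je_l=O(D)$. When $l=j$, an integration by parts shows that $\int\zeta_je_j\px e_j=O(D)$. Hence \eqref{eq:cubic} reduces to
\begin{equation}\label{eq:cross}
\ddt\mathcal H=\sum_{j\ne l}\int\zeta_j\,e_l\,\px e_j+O(D).
\end{equation}

We now use the fact that $e_j$ and $e_l$ travel at different speeds. From \eqref{eq:moments}, we get $\pt e_j=\eps^{-1}(1-\Lambda)(u_jr_j+p_j)$, that is
\[
\pt e_j+u_j\px e_j=\eps^{-1}(p_j+g_j),\qquad g_j:=u_jh_j-\Lambda(u_jr_j+p_j),\qquad\|g_j\|_{L^2}\lesssim D^{1/2} .
\]
Consequently,
\[
(u_l-u_j)\,e_l\,\px e_j=(\pt+u_l\px)(e_je_l)-\eps^{-1}e_l(p_j+g_j)-\eps^{-1}e_j(p_l+g_l).
\]
We integrate this identity against $\zeta_{jl}:=\zeta_j/(u_l-u_j)$, which also satisfies \eqref{eq:zeta}. The last two terms contribute $O(D)$, by \eqref{eq:ej} and \eqref{eq:trace}. Therefore
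\[
\int\zeta_j\,e_l\,\px e_j=\ddt\int\zeta_{jl}\,e_je_l+O(D).
\]
By \eqref{eq:cross}, the corrected energy $\mathcal H-\sum_{j\ne l}\int\zeta_{jl}e_je_l$ has a derivative of size $O(D)$. The correction is $O(\eps^{3/2}D)$, so the corrected energy is equivalent to $D$ for small $\eps$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $\pi$ be an optimal plan between $\widetilde f(0)$ and $f^0(0)$, and let $\mathsf w$ be the $W_2$ distance between them. Let $\pi_j$ be the restriction of $\pi$ to the pairs $((x,v),(y,w))$ with $w=u_{j,0}(y)$. We take for $\widetilde f_j(0)$ the first marginal of $\pi_j$.

Since $u_{j,0}$ is Lipschitz, $\int\Pi_j(0)\lesssim\mathsf w^2$. For $\varphi\in H^1$, we have $|\varphi(x)-\varphi(y)|\le2\,\mathrm{dist}(x,y)\,\mathsf M(\px\varphi)(y)$, where $\mathsf M$ is the Hardy--Littlewood maximal operator. The law of $y$ under $\pi_j$ has the bounded density $\rho_{j,0}$, so that
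\[
|\la r_j(0),\varphi\ra|\lesssim\mathsf w\,\|\px\varphi\|_{L^2}\le\eps^{-1}\mathsf w\,\|\varphi\|_+ .
\]
Thus $D(0)\lesssim\eps^{-2}\mathsf w^2$. If $\mathsf w\le c\,\eps^3$ with $c$ small, Proposition~\ref{prop:modulated} gives $D\le\eps^4$ on $[0,T]$.

By Step 2 above, $\|\widetilde U-U\|_{L^2}\lesssim\eps^2$. Moreover, if $\varphi(x,v)$ is $1$-Lipschitz with $\varphi(0,0)=0$, then
\[
\Big|\iint\varphi\,(\widetilde f-f^\eps)\Big|\le\sum_j\Big(\iint|v-u_j|\,\widetilde f_j+|\la r_j,\varphi(\cdot,u_j)\ra|\Big)\lesssim D^{1/2}\le\eps^2 .
\]
It remains to compare $(f^\eps,U)$ with $(f^0,U^0)$, which is done by Theorem~\ref{thm:main}.
\end{proof}

\section{Nonlinear instability: proof of Theorem~\ref{thm:instab}}\label{sec:instab}

Let $V,k>0$ be defined by $V^2=936/625$ and $k^2=21/104$. These values are chosen so that
\begin{equation}\label{eq:values}
V^2(1+k^2)=\frac95,\qquad V^2(1+4k^2)=\frac{1692}{625} .
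\end{equation}
For $\bar f$, the function of Remark~\ref{rem:penrose} is $\sigma(c)=(c^2+V^2)/(c^2-V^2)^2$. Since $\sigma(0)=V^{-2}<1$, the equilibrium is stable, with $m_1=0$.

We first work with $\eps=1$ on the torus of length $2\pi/k$. Write $\rho_j=\frac12+r_j$ and $u_j=\bar u_j+w_j$, where $\bar u_1=-V$ and $\bar u_2=V$. Let $r=r_1+r_2$ and $\Lambda=(1-\px^2)^{-1}$. By the implicit function theorem, $U\in H^{s+1}$ is a smooth function of $r\in H^{s-1}$ near $0$. Its Taylor expansion $U=\Lambda r-\frac12\Lambda((\Lambda r)^2)+\cdots$ only involves products and $\Lambda$. The equation for $X=(r_j,w_j)_{j=1,2}$ is thus
\begin{equation}\label{eq:X}
\pt X+\px\big(\mathcal AX+\mathcal Q(X,X)+\cdots\big)=0,
\end{equation}
where $\mathcal Q$ is bilinear and symmetric, and
\[
(\mathcal AX)_j=\big(\bar u_jr_j+\tfrac12w_j,\ \bar u_jw_j+\Lambda r\big),\qquad
\mathcal Q(X,X)_j=\big(r_jw_j,\ \tfrac12w_j^2-\tfrac12\Lambda((\Lambda r)^2)\big).
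\]
We look for solutions of size $1/\tau$, where $\tau:=-t$ is large.

\medskip
\noindent\underline{Step 1: the resonances.}
At frequency $\xi$, the eigenvalues $c$ of the symbol $\mathcal A(\xi)$ solve $\sigma(c)=1+\xi^2$. In terms of $z=c^2/V^2$, this reads
\begin{equation}\label{eq:disp}
z^2-(2+\kappa)z+1-\kappa=0,\qquad\kappa=\frac1{V^2(1+\xi^2)}\in(0,1).
\end{equation}
There are four distinct real eigenvalues. Set
\[
c_1=V\,\frac{\sqrt{11}-\sqrt{35}}6,\qquad c_2=V\,\frac{\sqrt{11}+\sqrt{35}}6,\qquad c_3=V\,\frac{\sqrt{11}}6 .
\]
By \eqref{eq:values}, $c_1$ and $c_2$ are eigenvalues for $\xi=k$, and $c_3$ is one for $\xi=2k$. The corresponding phases are resonant:
\[
\vartheta_1:=k(x-c_1t),\qquad\vartheta_2:=k(x-c_2t),\qquad\vartheta_3:=2k(x-c_3t)=\vartheta_1+\vartheta_2 .
\]

We claim that there is no other resonance. Let $\nu\in\Z^2$ with $\nu_1+\nu_2\ne0$. The phase $\nu_1\vartheta_1+\nu_2\vartheta_2$ has frequency $\xi=(\nu_1+\nu_2)k$ and speed
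\[
c=V\,\frac{\sqrt{11}+\lambda\sqrt{35}}6,\qquad\lambda=\frac{\nu_2-\nu_1}{\nu_1+\nu_2}\in\mathbb Q .
\]
Suppose that $c$ is an eigenvalue of $\mathcal A(\xi)$ and that $\lambda\ne0$. Then $z=(11+35\lambda^2+2\lambda\sqrt{385})/36$ is an irrational root of \eqref{eq:disp}. Since $\kappa$ is rational, the other root is its conjugate. The sum and the product of the two roots add up to $3$, so that
\[
72\,(11+35\lambda^2)+(11-35\lambda^2)^2=3888,\qquad\text{that is,}\qquad(35\lambda^2-35)(35\lambda^2+85)=0 .
\]
Hence in all cases $\lambda\in\{-1,0,1\}$, that is $c\in\{c_1,c_2,c_3\}$. As $\sigma(c)=1+\xi^2$ determines $|\xi|$, the phase is one of $\pm\vartheta_1,\pm\vartheta_2,\pm\vartheta_3$.

Let $\mathcal T$ be the space of $\R^4$-valued trigonometric polynomials in $(\vartheta_1,\vartheta_2)$ that have no harmonic with $\nu_1+\nu_2=0$. We have shown that the kernel of $\mathcal L:=\pt+\px\mathcal A$ in $\mathcal T$ is spanned by $\mathbf e_i\cos\vartheta_i$ and $\mathbf e_i\sin\vartheta_i$, $i=1,2,3$, where
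\[
\mathbf e_i:=\Big(\frac1{2(c_i-\bar u_j)^2},\ \frac1{c_i-\bar u_j}\Big)_{j=1,2} .
\]
Since $\mathcal A(\xi)$ is diagonalizable, $\mathcal T$ is the direct sum of the kernel and the range of $\mathcal L$. We denote by $\mathbb P$ the projection on the kernel.

\medskip
\noindent\underline{Step 2: the leading order.}
We now find $X_1\in\ker\mathcal L$ such that
\begin{equation}\label{eq:X1}
X_1+\mathbb P\,\px\mathcal Q(X_1,X_1)=0 .
\end{equation}
The matrix $\mathcal A(\xi)$ is symmetric for the form $\mathcal M(X,X'):=\sum_j(r_jw_j'+w_jr_j')$. On the harmonic $\vartheta_i$, we therefore have $\mathbb PZ=\mathbf e_i\,\mathcal M(\mathbf e_i,Z)/\mathcal M_i$, where $\mathcal M_i:=\mathcal M(\mathbf e_i,\mathbf e_i)=-\sigma'(c_i)$. Since $-V<c_1<0<c_3<V<c_2$,
\[
\mathcal M_1>0,\qquad\mathcal M_2>0,\qquad\mathcal M_3<0 .
\]
Note that $\Lambda r$ has amplitude $1$ on each of the three modes. Hence, for every permutation $(i,i',i'')$ of $(1,2,3)$, the coefficient $\mathcal M(\mathbf e_i,2\mathcal Q(\mathbf e_{i'},\mathbf e_{i''}))$, computed on the harmonic $\vartheta_i$, equals
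\[
\Gamma:=\frac12\sum_{j=1}^2\Big(\prod_{i=1}^3\frac1{c_i-\bar u_j}\Big)\Big(\sum_{i=1}^3\frac1{c_i-\bar u_j}\Big)-1
=\frac1{2V^4}\sum_\pm\frac{3y_\pm-\frac{35}{36}}{y_\pm\big(y_\pm-\frac{35}{36}\big)^2}-1,
\]
where $y_\pm:=(\sqrt{11}/6\pm1)^2$. We have $0<y_-<0.21$ and $2.41<y_+<2.42$. The term with the minus sign is negative, and the other one is less than $2$. Since $V>1$, we get $\Gamma<0$.

For $X_1=\sum_ia_i\mathbf e_i\sin\vartheta_i$, equation \eqref{eq:X1} becomes
\[
a_i=\Gamma_i\,a_{i'}a_{i''},\qquad\Gamma_1=\frac{k\Gamma}{2\mathcal M_1},\quad\Gamma_2=\frac{k\Gamma}{2\mathcal M_2},\quad\Gamma_3=-\frac{k\Gamma}{\mathcal M_3} .
\]
The three numbers $\Gamma_i$ are negative. Thus $a_i:=-(\Gamma_{i'}\Gamma_{i''})^{-1/2}$ is a real solution, with all $a_i\ne0$.

\medskip
\noindent\underline{Step 3: approximate solutions.}
We insert in \eqref{eq:X} the formal series $\sum_{p\ge1}\tau^{-p}X_p$, where $X_p$ is a polynomial in $\ell=\log\tau$ with coefficients in $\mathcal T$. At order $\tau^{-p}$, $p\ge2$, we obtain
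\begin{equation}\label{eq:hierarchy}
\mathcal LX_p+(p-1-\partial_\ell)X_{p-1}+\px\mathcal N_p=0,
\end{equation}
where $\mathcal L$ acts at fixed $\ell$. Here $\mathcal N_2=\mathcal Q(X_1,X_1)$. For $p\ge3$, $\mathcal N_p$ is the sum of $2\mathcal Q(X_1,X_{p-1})$ and of terms that only involve $X_1,\dots,X_{p-2}$. Being a derivative in $x$, $\px\mathcal N_p$ has coefficients in $\mathcal T$.

For $p=2$, the projection of \eqref{eq:hierarchy} on the kernel is \eqref{eq:X1}. For each $p\ge2$, the projection on the range determines $(1-\mathbb P)X_p$. The projection on the kernel of the next equation then reads
\[
(p-\partial_\ell+\mathcal B)\,\mathbb PX_p=\text{a known polynomial in }\ell,\qquad\mathcal B:=2\mathbb P\,\px\mathcal Q(X_1,\cdot).
\]
This is a linear differential equation with constant coefficients in a six-dimensional space, so it has a polynomial solution. All the $X_p$ are thus constructed.

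Let $X^{\rm app}:=\sum_{p\le P}\tau^{-p}X_p$. If $\tau_0$ is large enough, depending on $P$, then for $\tau\ge\tau_0$ the function $X^{\rm app}$ solves \eqref{eq:X} up to an error at most $\tau^{-P}$ in $H^s$, and
\[
\|X^{\rm app}-\tau^{-1}X_1\|_{H^{s+2}}\le\tau^{-3/2} .
\]

\medskip
\noindent\underline{Step 4: the remainder.}
Given $\tau_1>\tau_0$, let $X$ be the exact solution that equals $X^{\rm app}$ at time $-\tau_1$. Then $Y:=X-X^{\rm app}$ has zero mean. Let $\|Y\|_s$ denote the sum of the $H^{s-1}$ norms of its densities and the $H^s$ norms of its velocities, so that $\|Y\|_s\simeq\|\px^sY\|$.

Suppose that $\|Y\|_s\le\tau^{-2}$. The exact solution then satisfies (H1)--(H2) with $m_1=0$ and $\gamma\lesssim\tau^{-1}$. The function $\px^sY$ solves \eqref{eq:lin} on this background, with three kinds of sources besides the error of Step 3.
\begin{itemize}
\item Terms of Leibniz' formula in which at least one derivative falls on $X^{\rm app}$. They are $O(\tau^{-1}\|Y\|_s)$.
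\item Terms quadratic in $Y$, in which the top-order derivative does not appear. They are $O(\|Y\|_s^2)$.
\item The errors made in replacing the difference of the potentials by its linearization at $r=0$, and then $\Lambda$ by $K$. They are $O(\tau^{-1}\|Y\|_s)$, since $r\mapsto U$ is smooth and $K-\Lambda=O(\tau^{-1})$ from $H^{-1}$ to $H^1$.
\end{itemize}
Proposition~\ref{prop:linear} gives
\[
\ddt\mathcal E^{1/2}\le\frac{C_0}\tau\,\mathcal E^{1/2}+C_0\,\tau^{-P},
\]
where $C_0$ depends neither on $P$ nor on $\tau_1$. We fix $P\ge C_0+4$, and obtain
\[
\|Y\|_s\lesssim\int_\tau^{\tau_1}\Big(\frac{\tau'}\tau\Big)^{C_0}(\tau')^{-P}\D\tau'\lesssim\tau^{1-P} .
\]
For $\tau_0$ large, this improves the assumption on $Y$. Hence, for every $\tau_1$, the solution exists on $[-\tau_1,-\tau_0]$ and satisfies
\begin{equation}\label{eq:final}
X=\tau^{-1}X_1+O(\tau^{-3/2})\quad\text{in }L^\infty .
\end{equation}

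\medskip
\noindent\underline{Step 5: conclusion.}
The velocity components of $X_1$ have a Fourier coefficient at frequency $2k$ of constant, non-zero modulus. By \eqref{eq:final}, if $\tau_0$ is fixed large enough, the spatial average of $\sum_j\rho_j|w_j|$ at time $-\tau_0$ is at least some $\eta>0$ independent of $\tau_1$.

Let $T>0$, and let $\eps=k/(2\pi l)$ with $l$ a large integer. We take $\tau_1=\tau_0+T/\eps$, call $f$ the corresponding two-beam solution, and set
\[
f^\eps(t,x,v):=f\big(t/\eps-\tau_1,\ x/\eps,\ v\big).
\]
This solves \eqref{eq:MS} on $[0,T]\times\T$. At $t=0$, each beam has mass $\frac12$, and its density and velocity are within $O(\tau_1^{-1})=O(\eps)$ of those of $\bar f$. Hence $W_2(f^\eps(0),\bar f)=O(\eps)$. At $t=T$, testing against the $1$-Lipschitz function $\mathrm{dist}(v,\{-V,V\})$ gives $W_1(f^\eps(T),\bar f)\ge\eta$. \qed

\begin{Rem}
The datum $X^{\rm app}(-\tau_1)$ tends to zero in every Sobolev space as $\tau_1\to\infty$. For $\eps=1$, on the torus of length $2\pi/k$, the equilibrium $\bar f$ is therefore Lyapunov unstable under smooth perturbations, although it has no growing mode.
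\end{Rem}

\end{document}
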